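\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\DeclareMathOperator{\homm}{Hom}
\DeclareMathOperator{\eend}{End}
\DeclareMathOperator{\krn}{Ker}
\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\id}{Id}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\PP}{\mathbb P}
\newcommand{\mm}{\mathfrak m}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prps}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exmpl}[theorem]{Example}
\numberwithin{equation}{section}

\title{On the invertibility of $\PP$-twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

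\begin{abstract}
Anno and Logvinenko define a $\PP^n$-functor by a filtration of its adjunction monad by powers of an autoequivalence $H$, subject to three conditions. We prove that, given their monad condition, the $\PP$-twist is an autoequivalence if and only if there is some isomorphism $FR\simeq FH^nL$. This holds whenever the source is the derived category of a separated scheme of finite type, or of a DG category with finite dimensional cohomology in each degree. For split filtrations it holds with any source. The highest degree term condition, the condition on $\krn F$ and the $\mathrm{Ext}^{-1}$-vanishing are then all unnecessary. For arbitrary categories we replace the highest degree term condition by one which is necessary and sufficient. We also prove the conjecture of Anno, Logvinenko and Restad for split functors, and disprove it in general.
\end{abstract}

\maketitle

\section{Introduction}

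A twist construction turns a functor with a simple enough adjunction monad into an autoequivalence of its target. For spherical functors it is well understood when this works: there are four natural conditions, one of them the invertibility of the twist, and any two imply the others \cite[Theorem 5.1]{AL17}. For $\PP$-twists the known criteria are only sufficient. These twists were introduced for objects by Huybrechts and Thomas \cite{HT}, for functors with a split monad by Addington \cite{Add} and Cautis \cite{Cau}, and in general by Anno and Logvinenko \cite{AL}.

This paper contains:
\begin{enumerate}
\item \emph{A criterion for arbitrary categories (\S\ref{s-twists}).} We find four conditions on a $\PP$-twist, one of them invertibility, such that any three imply the fourth.
\item \emph{A sharp form of the autoequivalence theorem (\S\ref{s-pn}).} Under a finiteness assumption on the source, which holds for all varieties, we remove two hypotheses from \cite[Theorem 4.1]{AL}, weaken a third, and prove the converse.
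\item \emph{The strong monad condition (\S\ref{s-strong}).} For split functors we show that it can always be arranged. For non-split ones we remove the $\mathrm{Ext}^{-1}$-vanishing, under the same finiteness assumption.
\end{enumerate}

We first recall the setting of \cite{AL}. Let $F\colon D(\A)\to D(\B)$ be an enhanced functor with enhanced left and right adjoints $L$ and $R$. A \emph{$\PP^n$-datum} on $F$, for $n\geq1$, is an enhanced autoequivalence $H$ of $D(\A)$ together with exact triangles
$$Q_{i-1}\xrightarrow{\iota}Q_i\xrightarrow{\mu_i}H^i\qquad(1\leq i\leq n),$$
where $Q_0=\id$, $Q_n=RF$, and $Q_0\to Q_n$ is the adjunction unit. The datum is \emph{split} if all these triangles are. It determines a complex $FHR\xrightarrow{\psi}FR\to\id$, whose convolution is the \emph{$\PP$-twist} $P$. Let $\kappa\colon RF\to J$ be the cone of the unit. The following conditions appear in \cite{AL}.
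\begin{itemize}
\item \emph{Monad condition:} the composition $FHQ_{n-1}\xrightarrow{FH\iota}FHRF\xrightarrow{\psi F}FRF\xrightarrow{F\kappa}FJ$ is an isomorphism.
\item \emph{Adjoints condition:} $F\alpha$ is an isomorphism, where $\alpha$ is the composition $R\to RFL\xrightarrow{\mu_nL}H^nL$.
\item \emph{Weak adjoints condition:} there is some isomorphism $FR\simeq FH^nL$.
\end{itemize}
A $\PP^n$-functor is a datum which satisfies the first two of these, has $H(\krn F)=\krn F$, and satisfies a \emph{highest degree term condition}, recalled in \S\ref{s-examples}. The main theorem \cite[Theorem 4.1]{AL} states that $P$ is then an autoequivalence. A second theorem \cite[Theorem 5.2]{AL} deduces the monad, adjoints and highest degree term conditions from a \emph{strong monad condition}, recalled in \S\ref{s-nonsplit}, and the weak adjoints condition, provided that $\homm^{-1}(\id,H^i)=0$ for $1\leq i\leq n$.

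In Definition \ref{d-lf} we introduce \emph{locally finite} autoequivalences. Every enhanced autoequivalence of $D_{qc}(Z)$ is locally finite, for $Z$ separated and of finite type over a field. So is every enhanced autoequivalence of $D(\A)$ if the spaces $H^j\A(x,y)$ are finite dimensional. No restriction is ever placed on $\B$. Our main result is:

\begin{mainthm}[Theorems \ref{t-main} and \ref{t-splitmain}]\label{A}
Consider a $\PP^n$-datum which satisfies the monad condition. Assume that $H$ is locally finite, or that the datum is split. Then the following are equivalent:
\begin{enumerate}
\item $P$ is an autoequivalence.
\item The map $\alpha\colon R\to H^nL$ is an isomorphism.
\item The weak adjoints condition holds.
\end{enumerate}
\end{mainthm}

These hypotheses do not imply the highest degree term condition, see Example \ref{e-hdt}. For arbitrary categories, its correct replacement is the mirror image of the monad condition:
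\begin{itemize}
\item \emph{Right monad condition:} the composition $Q_{n-1}HR\xrightarrow{\iota HR}RFHR\xrightarrow{R\psi}RFR\xrightarrow{\kappa R}JR$ is an isomorphism.
\end{itemize}

\begin{mainthm}[Theorem \ref{t-general}]\label{B}
Consider any $\PP^n$-datum.
\begin{enumerate}
\item If the monad and adjoints conditions hold, then the left adjoint of $P$ is fully faithful, and $P$ is an autoequivalence if and only if the right monad condition holds.
\item Any three of the following imply the fourth: the monad condition, the right monad condition, the invertibility of $\alpha$, and the invertibility of $P$.
\end{enumerate}
\end{mainthm}

\begin{mainthm}[Theorems \ref{t-split} and \ref{t-strong}]\label{C}
Consider any $\PP^n$-datum.
\begin{enumerate}
\item If it is split and satisfies the monad condition, then the powers of the inclusion $H\to RF$ give an isomorphism $\id\oplus H\oplus\dots\oplus H^n\to RF$.
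\item If $H$ is locally finite and the strong monad condition holds, then $P$ is an autoequivalence if and only if the weak adjoints condition holds.
\end{enumerate}
\end{mainthm}

By part (1), a split $\PP^n$-functor in the sense of \cite{AL} is one in the sense of \cite{Add}, with the same twist. This answers a question from the introduction of \cite{AL}, and proves the split case of the conjecture in the appendix to that paper. The appendix, by Anno, Logvinenko and Restad, treats the case where $\A$ is a field. Example \ref{e-conj} shows that the conjecture fails for non-split data.

Our proofs take place in the triangulated categories of enhanced functors and use no twisted complexes. Theorem \ref{B} is modelled on \cite[Theorem 5.1]{AL17} and on Meachan's treatment of spherical functors \cite{Mea}, where the identification of the adjoints alone makes the left adjoint of the twist fully faithful. The isomorphism $PF\simeq FH^{n+1}[2]$, which we use throughout, comes from \cite{Add} and \cite[Proposition 4.2]{AL}.

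The harder part of Theorem \ref{A} is to prove that $\krn P=0$. The argument for this in \cite[\S4.7]{AL} does not use the highest degree term condition. However, it treats an object of $\krn P$ as lying in the image of $F$, having exhibited it only as the cone of a morphism between two objects of that image. We could not justify this step, and we do not use \cite[Theorem 4.1]{AL}. Instead we bound the power of $P$ needed to kill an object built from a fixed list of cells.

We do not know whether Theorem \ref{A} holds for non-split data with no finiteness assumption at all. When $H$ is a shift, our dimension counts would have to be replaced by a notion of rank for perfect modules over the $\mathbb E_2$-algebra of Hochschild cochains. A basic result of this kind is proved for $\mathbb E_4$-rings in \cite{CR}, by methods which do not extend to $\mathbb E_2$-rings.

The paper is organised as follows. In \S\ref{s-prelim} we fix conventions and prove two finiteness lemmas. Theorem \ref{B} is proved in \S\ref{s-twists}, and the locally finite case of Theorem \ref{A} in \S\ref{s-pn}. Its split case and Theorem \ref{C} are proved in \S\ref{s-strong}. The examples are in \S\ref{s-examples}.

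\section{Preliminaries}\label{s-prelim}

\subsection{Enhanced functors}

We work with small DG categories over a field $k$. An \emph{enhanced functor} $D(\A)\to D(\B)$ is an object of the derived category $D(\A\text{-}\B)$ of bimodules. We use the following standard facts, see \cite[\S\S4--5]{AL21} and \cite[\S2, \S4.2]{AL}.
\begin{itemize}
\item Enhanced functors form a bicategory, which we treat as strict. Composition is written by juxtaposition and is exact in each variable. For an autoequivalence $H$ we identify $H^iH^j$ with $H^{i+j}$ for all $i,j\in\mathbb Z$.
\item An enhanced functor which vanishes on all objects is zero. Hence a morphism which is invertible on all objects is invertible.
\item The enhanced functors $X$ with an enhanced left adjoint $X'$ form a thick subcategory, and $X\mapsto X'$ is exact and contravariant on it.
\end{itemize}
Write $u_X\colon\id\to XX'$ for the unit, so that $u_{XY}=Xu_YX'\circ u_X$. A map $g\colon Y'\to Z$ is determined by $Yg\circ u_Y$. The dual $f'\colon Y'\to X'$ of $f\colon X\to Y$ is characterised by
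\begin{equation}\label{dual}
Yf'\circ u_Y=fX'\circ u_X.
\end{equation}

Fix $F\colon D(\A)\to D(\B)$ with $F'=L$ and $R'=F$. Put $M=RF$. Write $\eta\colon\id\to M$ and $\varepsilon\colon FR\to\id$ for the unit and counit, $m=R\varepsilon F$ for the multiplication of $M$, and $\varepsilon_L\colon LF\to\id$ for the other counit. We have an exact triangle $\id\xrightarrow{\eta}M\xrightarrow{\kappa}J$ and natural isomorphisms
\begin{equation}\label{mate}
\homm(XR,Y)\simeq\homm(X,YF).
\end{equation}
Let $\T\subset D(\B)$ be the thick subcategory generated by the image of $F$.

\begin{lemma}[Crossing Lemma]\label{l-cross}
Let $K\xrightarrow{f}U\xrightarrow{g}V$ and $N\xrightarrow{i}U\xrightarrow{p}Z$ be exact triangles. Then $gi$ is an isomorphism if and only if $pf$ is.
\end{lemma}
\begin{proof}
If $gi$ is invertible, then both triangles split and $(f,i)\colon K\oplus N\to U$ is an isomorphism. As $p$ is the cokernel of $i$, the map $pf$ is invertible. The converse is symmetric.
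\end{proof}

Part (3) of the next lemma is known, see \cite[Proposition 5.15]{AL} and \cite[\S3]{Mea}.

\begin{lemma}\label{l-cancel}
\begin{enumerate}
\item $\T\cap\krn R=0$.
\item A direct summand $W$ of $R$ with $WF=0$ is zero.
\item Let $\alpha\colon R\to Y$ be a map with $\alpha F$ invertible. If there is some isomorphism $FR\simeq FY$, then $F\alpha$ is invertible.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By adjunction $\homm(\T,\krn R)=0$. (2) By \eqref{mate} we have $\homm(R,W)=0$. (3) The cone $C$ of $F\alpha$ has $CF=0$, so $\homm^*(FR,C)=0$ by \eqref{mate}. Then also $\homm^*(FY,C)=0$, and so $\homm(C,C)=0$.
\end{proof}

\subsection{Locally finite autoequivalences}

Let $H$ be an enhanced autoequivalence of $D(\A)$. Let $\E\subset D(\A\text{-}\A)$ be the thick subcategory generated by the $H^i$, $i\in\mathbb Z$. It is closed under composition and under taking left adjoints, and its members preserve compact objects.

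\begin{defn}\label{d-lf}
A \emph{test object} is an object $a\in D(\C\text{-}\A)$, for some $\C$, such that $\homm(a,H^ia[j])$ is finite dimensional for all $i,j\in\mathbb Z$. We call $H$ \emph{locally finite} if for every non-zero $X\in\E$ there is a test object $a$ with $Xa\neq0$.
\end{defn}

For $\C=k$ a test object is just an object of $D(\A)$.

\begin{lemma}
The autoequivalence $H$ is locally finite in each of the following cases:
\begin{enumerate}
\item $D(\A)\simeq D_{qc}(Z)$ for a separated scheme $Z$ of finite type over $k$.
\item All the spaces $H^j\A(x,y)$ are finite dimensional.
\item All the spaces $\homm^j(\id,H^i)$ are finite dimensional.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (3) use $a=\id$, and in case (2) use the representable modules. In case (1), let $z$ be a closed point. Let $a_z$ be the extension by zero of the Koszul complex on generators of its ideal in an affine neighbourhood. It is perfect and supported at $z$. As each $H^ia_z$ is perfect, $a_z$ is a test object. Suppose that $Xa_z=0$ for all $z$, and let $y$ be perfect. Then $X'y$ is perfect and $\homm^*(X'y,a_z)=0$ for all $z$, so its support contains no closed point. Hence $X'$ kills all perfect complexes, and $X=0$.
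\end{proof}

\subsection{Two finiteness lemmas}

In a triangulated category, write $c_1*\dots*c_r$ for the class of objects with a filtration whose factors are $c_1,\dots,c_r$, in this order.

\begin{lemma}[Uniformity Lemma]\label{l-unif}
Let $\Theta$ be an exact endofunctor of a $k$-linear triangulated category. Let $c_1,\dots,c_r$ be objects such that, for all $p,q,j$, the dimension of $\homm(\Theta^lc_p,\Theta^lc_q[j])$ is bounded independently of $l\geq0$. Then there is $l_0$ such that every $d\in c_1*\dots*c_r$ which is killed by some power of $\Theta$ is killed by $\Theta^{l_0}$.
\end{lemma}
\begin{proof}
Consider direct systems $V_0\to V_1\to\dots$ of vector spaces, with colimit $V_\infty$. Call a family of these \emph{uniform} if:
\begin{itemize}
\item[(a)] there is $l$ such that $V_l\to V_\infty$ is surjective for every member;
\item[(b)] for each $l$ there is $l'\geq l$ such that $\krn(V_l\to V_\infty)=\krn(V_l\to V_{l'})$ for every member.
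\end{itemize}
A single system of bounded dimension is uniform.

Take a family of exact sequences $V^1\to\dots\to V^5$ of systems in which the families $V^1,V^2,V^4,V^5$ are uniform. We claim that $V^3$ is uniform. Below, ``bounded'' means independently of the member and of the element. For (a), let $x\in V^3_\infty$. Its image in $V^4_\infty$ lifts to a bounded stage. The image of this lift in $V^5$ dies at a bounded stage, and there the lift comes from some $x'\in V^3$. Then $x-x'$ comes from $V^2_\infty$, hence from a bounded stage of $V^2$. For (b), let $x\in V^3_l$ die in the colimit. Its image in $V^4$ dies at a bounded stage, and there $x$ comes from some $y\in V^2$. In the colimit $y$ comes from an element $z$ of a bounded stage of $V^1$. Then $y-z$ dies at a bounded stage, and so does $x$.

By induction on the number of factors in each variable, the family of systems $\homm(\Theta^ld,\Theta^le[j])$ with $d,e\in c_1*\dots*c_r$ is uniform for every $j$. Apply (b), with $l=0$, to the identity map of $d$.
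\end{proof}

\begin{lemma}[Tower Lemma]\label{l-tower}
In a triangulated category with finite dimensional $\homm$-spaces, take exact triangles $U_{j-1}\to U_j\xrightarrow{p_j}C_j$ and $V_{j-1}\to V_j\xrightarrow{q_j}C_j$ for $0\leq j\leq n$, where $U_{-1}=V_{-1}=0$. Let $w_j\colon U_j\to V_j$ satisfy $q_jw_j=p_j$. Suppose that $U_j\xrightarrow{w_j}V_j\to V_n$ equals $U_j\to U_n\xrightarrow{w_n}V_n$ for every $j$. Then $w_n$ is an isomorphism.
\end{lemma}
\begin{proof}
Fix an object $c$ and put $E^d=\homm(c,-[d])$. Let $Z^d_j(U)\subset E^dC_j$ be the image of $E^dU_j$, and let $B^d_j(U)$ be the image of $\krn(E^dU_j\to E^dU_n)$. The images of the $E^dU_j$ filter $E^dU_n$, with factors $Z^d_j(U)/B^d_j(U)$. On the other hand, the long exact sequences give
$$\dim E^{d+1}U_j-\dim E^{d+1}U_{j-1}=\dim Z_j^{d+1}(U)-\operatorname{codim}Z^d_j(U).$$
Summing over $j$ and comparing, we obtain
$$\textstyle\sum_j\operatorname{codim}Z_j^d(U)=\sum_j\dim B_j^{d+1}(U).$$
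The same holds for $V$. The hypotheses give $Z^d_j(U)\subset Z^d_j(V)$ and $B^d_j(U)\subset B^d_j(V)$. Thus in passing from $U$ to $V$ the left side cannot increase and the right side cannot decrease, so all these inclusions are equalities. Hence $E^dw_n$ is a filtered map which is bijective on the factors. Conclude by the Yoneda lemma.
\end{proof}

\section{$\PP$-twists}\label{s-twists}

\subsection{The data and the conditions}

In this section we only need the two ends of a $\PP^n$-datum. Fix enhanced autoequivalences $H$ and $G$ of $D(\A)$, exact triangles
$$\id\xrightarrow{\iota}Q_1\xrightarrow{\mu_1}H,\qquad N\xrightarrow{\iota}M\xrightarrow{\mu}G,$$
and a map $\gamma\colon Q_1\to M$ with $\gamma\circ\iota=\eta$. Put $\Phi=HG$ and $\alpha=\mu L\circ Ru_F\colon R\to GL$. The conditions of the introduction make sense with $N,G,\mu$ in place of $Q_{n-1},H^n,\mu_n$.

The maps $r_F=\varepsilon F\circ F\gamma\colon FQ_1\to F$ and $r_R=R\varepsilon\circ\gamma R\colon Q_1R\to R$ are retractions of $F\iota$ and $\iota R$. Let $s\colon FH\to FQ_1$ be the section of $F\mu_1$ with $r_F\circ s=0$. The map $\psi\colon FHR\to FR$ of \cite[\S3.2]{AL} is characterised by either of the equations
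\begin{equation}\label{psi}
\psi\circ F\mu_1R=Fr_R-r_FR,\qquad\psi=Fr_R\circ sR.
\end{equation}
We have $\varepsilon\circ\psi=0$, and all convolutions of this complex are isomorphic \cite[Theorem 3.2]{AL22}. So $\Theta=P[-2]$ is given by exact triangles
\begin{equation}\label{tri}
\Omega\xrightarrow{i}FR\xrightarrow{\varepsilon}\id,\qquad
\Theta\xrightarrow{\delta}FHR\xrightarrow{\psi_1}\Omega,\qquad i\circ\psi_1=\psi.
\end{equation}
Their duals are the exact triangles
\begin{equation}\label{tridual}
\id\xrightarrow{u_F}FL\xrightarrow{i'}\Omega',\qquad
\Omega'\xrightarrow{\psi_1'}FH'L\xrightarrow{\delta'}\Theta'.
\end{equation}
Composing the connecting maps gives $\id\to\Theta[2]$ and $\Theta'[-2]\to\id$. The cone of the first lies in $FR[1]*FHR[2]$. The cone of the second is an object
\begin{equation}\label{Xi}
\Xi\in FH'L[-1]*FL.
\end{equation}
Hence $\Theta$ and $\Theta'$ preserve $\T$ and induce shifts on $D(\B)/\T$. It follows that
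\begin{equation}\label{inT}
\text{$\krn\Theta$ and the values of the cones of $u_\Theta$ and of $\Theta'\Theta\to\id$ lie in $\T$.}
\end{equation}

Define
$$\phi=FH\mu\circ\delta F\colon\Theta F\to F\Phi,\qquad
\chi=\mu HR\circ R\delta\colon R\Theta\to GHR,\qquad
v=\kappa R\circ R\psi.$$

\begin{lemma}\label{l-monad}
There is an exact triangle $R\Theta\xrightarrow{R\delta}MHR\xrightarrow{v}JR$. The monad condition holds if and only if $\phi$ is invertible, and in that case this triangle splits. The right monad condition holds if and only if $\chi$ is invertible.
\end{lemma}
\begin{proof}
By the triangle identities and the Crossing Lemma, $F\kappa\circ iF\colon\Omega F\to FJ$ and $\kappa R\circ Ri\colon R\Omega\to JR$ are isomorphisms. So \eqref{tri} gives the stated triangle, and also an exact triangle $\Theta F\xrightarrow{\delta F}FHM\xrightarrow{F\kappa\circ\psi F}FJ$. Crossing these with $NHR\to MHR\to GHR$ and $FHN\to FHM\to FHG$ gives the two equivalences. Under the monad condition $\psi_1F$ has a section, hence so does $vF$. By \eqref{mate}, composition with $v$ maps $\homm(JR,MHR)$ onto $\homm(JR,JR)$. Thus $v$ has a section.
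\end{proof}

By the interchange law we have
\begin{equation}\label{phialpha}
\phi L\circ\Theta u_F=FH\alpha\circ\delta.
\end{equation}

\subsection{The left adjoint is fully faithful}

Put $\lambda=R\delta'\circ\eta H'L\colon H'L\to R\Theta'$.

\begin{lemma}\label{l-lambda}
We have
\begin{align}
\delta\Theta'\circ u_\Theta&=FH\lambda\circ u_F,\label{l1}\\
H(\alpha\Theta'\circ\lambda)&=\Phi\phi',\label{l2}\\
\psi\Theta'\circ FH\lambda&=-F\lambda\circ\psi'.\label{l3}
\end{align}
\end{lemma}
\begin{proof}
Since $u_{FHR}=FH\eta H'L\circ u_F$, equation \eqref{l1} is \eqref{dual} for $f=\delta$. Next, \eqref{dual} for $f=\phi$, followed by \eqref{phialpha} and \eqref{l1}, gives
$$F\Phi\phi'\circ u_F=\phi L\Theta'\circ\Theta u_F\Theta'\circ u_\Theta=FH\alpha\Theta'\circ FH\lambda\circ u_F.$$
This proves \eqref{l2}.

Define $s^\flat\colon L\to Q_1H'L$ by $Fs^\flat\circ u_F=sH'L\circ u_F$. It is a section of $\mu_1H'L$, because $s$ is a section of $F\mu_1$. We claim that
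\begin{equation}\label{psidual}
\psi'=r_FH'L\circ Fs^\flat.
\end{equation}
Indeed, substitute this expression into \eqref{dual} for $f=\psi=Fr_R\circ sR$. Since $Rr_F\circ\eta Q_1=\gamma=r_RF\circ Q_1\eta$, both sides become $F(\gamma H'L\circ s^\flat)\circ u_F$.

As $\psi\circ\delta=0$, equation \eqref{l1} gives
$$0=Fr_R\Theta'\circ sR\Theta'\circ FH\lambda\circ u_F=F(r_R\Theta'\circ Q_1\lambda\circ s^\flat)\circ u_F.$$
So $r_R\Theta'\circ Q_1\lambda\circ s^\flat=0$. Now evaluate the first equation of \eqref{psi} at $\Theta'$ and precompose it with $F(Q_1\lambda\circ s^\flat)$. The left side becomes $\psi\Theta'\circ FH\lambda$. The first term on the right vanishes. The second becomes $-F\lambda\circ r_FH'L\circ Fs^\flat$, which is $-F\lambda\circ\psi'$ by \eqref{psidual}.
\end{proof}

\begin{prps}\label{p-ff}
Assume the monad condition. Then $\alpha\Theta'\colon R\Theta'\to GL\Theta'$ is a split epimorphism. Let $W$ be its kernel. If $b\in D(\B)$ has $FWb=0$, then $Wb=0$ and $u_\Theta\colon b\to\Theta\Theta'b$ is an isomorphism.
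\end{prps}
\begin{proof}
By \eqref{l2} the map $\alpha\Theta'\circ\lambda$ is invertible. So $\alpha\Theta'$ is a split epimorphism, and $\lambda$ is the inclusion of a complement of $W$. If $FWb=0$, then $\homm(Wb,R\Theta'b)=0$. As $Wb$ is a summand of $R\Theta'b$, it is zero. Thus $\lambda$ is invertible at $b$.

Put $w=\kappa H'L\circ R\psi'$. By \eqref{l1} and \eqref{l3} the following diagram commutes:
$$\begin{CD}
R @>{Ru_F}>> ML @>{w}>> JH'L\\
@V{Ru_\Theta}VV @VV{MH\lambda}V @VV{-J\lambda}V\\
R\Theta\Theta' @>{R\delta\Theta'}>> MHR\Theta' @>{v\Theta'}>> JR\Theta'.
\end{CD}$$
Evaluate it at $b$. The middle and right vertical maps are invertible, and the bottom row is split exact by Lemma \ref{l-monad}. So $w$ has a section at $b$.

Now cross the triangles $R\Omega'\to MH'L\to R\Theta'$ and $H'L\to MH'L\to JH'L$. Since $\lambda$ is invertible at $b$, so is $\kappa H'L\circ R\psi_1'\colon R\Omega'\to JH'L$. By \eqref{tridual} the top row is therefore an exact triangle at $b$, and it splits. Both left horizontal maps are thus kernels, so $Ru_\Theta$ is invertible at $b$. By \eqref{inT} and Lemma \ref{l-cancel}(1), so is $u_\Theta$.
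\end{proof}

\subsection{Three conditions out of four}

\begin{theorem}\label{t-general}
\begin{enumerate}
\item If the monad and adjoints conditions hold, then $P'$ is fully faithful, and $P$ is an autoequivalence if and only if the right monad condition holds.
\item Any three of the following imply the fourth: the monad condition, the right monad condition, the invertibility of $\alpha$, and the invertibility of $P$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\hat\phi=\varepsilon_L\Phi L\circ L\phi L\circ L\Theta u_F\colon L\Theta\to\Phi L$. Under adjunction, the composition
$$\homm(b,Fa)\xrightarrow{\Theta}\homm(\Theta b,\Theta Fa)\xrightarrow{\phi}\homm(\Theta b,F\Phi a)$$
becomes the map $\homm(\Phi Lb,\Phi a)\to\homm(L\Theta b,\Phi a)$ induced by $\hat\phi$. So when $\Theta$ is an equivalence, $\phi$ is invertible if and only if $\hat\phi$ is. Put $\beta=\varepsilon_LHR\circ L\delta\colon L\Theta\to HR$. From \eqref{phialpha} and from $\mu=G\varepsilon_L\circ\alpha F$ we get
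\begin{equation}\label{factor}
\hat\phi=H\alpha\circ\beta,\qquad\chi=G\beta\circ\alpha\Theta.
\end{equation}

(1) The adjoints condition gives $FW=0$. By Proposition \ref{p-ff}, $W=0$ and $\Theta'$ is fully faithful. Hence $\Theta$ kills the cone of $\Theta'\Theta\to\id$, and is an equivalence as soon as $\krn\Theta=0$. If $\chi$ is invertible, then $\krn\Theta\subset\T\cap\krn R=0$. Conversely, let $\Theta$ be an equivalence. Then $\hat\phi$ is invertible, and so is $\alpha$ because $W=0$. By \eqref{factor} the maps $\beta$ and $\chi$ are invertible.

(2) In view of (1), we may assume that $\Theta$ and $\chi$ are invertible. Then $\alpha$ is a split monomorphism by \eqref{factor}. If the monad condition holds, it is also a split epimorphism by Proposition \ref{p-ff}. Conversely, if $\alpha$ is invertible, then so are $\beta$, $\hat\phi$ and $\phi$.
\end{proof}

\section{$\PP^n$-functors}\label{s-pn}

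In this section we fix a $\PP^n$-datum, so that $G=H^n$ and $\Phi=H^{n+1}$. We prove:

\begin{theorem}\label{t-main}
Suppose that $H$ is locally finite and that the monad condition holds. Then the following are equivalent:
\begin{enumerate}
\item $P$ is an autoequivalence.
\item $\alpha\colon R\to H^nL$ is an isomorphism.
\item The weak adjoints condition holds.
\end{enumerate}
\end{theorem}

The implication $(2)\Rightarrow(3)$ is trivial. The other two are proved in \S\ref{s-suff} and \S\ref{s-nec}.

By the filtration and its dual, $M\in\id*H*\dots*H^n$ and $LF=M'\in H^{-n}*\dots*H^{-1}*\id$. Hence $M$, $M'$ and, by \eqref{tridual}, $R\Theta'F$ lie in $\E$. For a test object $a$, let $\E_a$ and $\T_a$ be the thick subcategories generated by all $H^ia$ and by all $FH^ia$. The members of $\E$ preserve $\E_a$. The functors $R$ and $L$ send $\T_a$ to $\E_a$, so $\Theta$ and $\Theta'$ preserve $\T_a$. Both categories have finite dimensional $\homm$-spaces. Indeed, by adjunction
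\begin{equation}\label{bound}
\dim\homm(FH^pa,FH^qa[j])\leq\sum_{i=0}^n\dim\homm(a,H^{q-p+i}a[j]).
\end{equation}

\subsection{The kernel of the twist}

Let $\Pi$ be the cone of the counit $\Theta'\Theta\to\id$.

\begin{prps}\label{p-kernel}
Under the hypotheses of Theorem \ref{t-main}, if $u_\Theta F$ is an isomorphism, then $\Pi F=0$.
\end{prps}
\begin{proof}
Fix a test object $a$. On $\T_a$ the unit $u_\Theta$ is invertible, so $\Theta\Theta'\simeq\id$ and $\Theta\Pi=0$ there. Lemma \ref{l-monad} gives $\Theta F\simeq F\Phi$, and dually $L\Theta'\simeq\Phi^{-1}L$.

\emph{Step 1: $\Pi FH^ia=0$ for $i\gg0$.} For $p\geq1$ put
$$b_p=\cone\bigl((\Theta')^p\Theta^pFa\to Fa\bigr),\qquad d_p=\Xi b_p=\cone\bigl(\Theta'b_p[-2]\to b_p\bigr),$$
where the first map is the counit. By the triangle identities, $\Theta^pb_p=0$ and $\Theta^{p-1}b_p\simeq\Pi\Theta^{p-1}Fa$. Therefore
\begin{equation}\label{dp}
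\Theta^{p+1}d_p=0,\qquad\Theta^pd_p\simeq\Pi F\Phi^{p-1}a[-1].
\end{equation}

The object $Lb_p$ is the cone of a map $\Phi^{-p}M'\Phi^pa\to M'a$. As $\Phi$ is a power of $H$, both terms lie in $H^{-n}a*\dots*a$. By \eqref{Xi}, there is a list $c_1,\dots,c_r$ of objects of the form $FH^qa[j]$, independent of $p$, such that every $d_p$ lies in $c_1*\dots*c_r$. We have $\Theta^lFH^qa\simeq FH^{q+l(n+1)}a$, and the right side of \eqref{bound} depends on the two exponents only through their difference. So the Uniformity Lemma applies, and a single power $\Theta^{l_0}$ kills every $d_p$. By \eqref{dp} we get $\Pi F\Phi^{p-1}a=0$ for $p\geq l_0$. Applying this to the test objects $a,Ha,\dots,H^na$ proves the claim.

\emph{Step 2: $\Pi Fa=0$.} Put $y=R\Pi Fa$. Since $\Theta\Pi Fa=0$, the triangle of Lemma \ref{l-monad} gives $MHy\simeq Jy$. Both $Jy$ and $Q_{n-1}Hy$ lie in the triangulated subcategory generated by $Hy,\dots,H^ny$. By the triangle $Q_{n-1}Hy\to MHy\to H^{n+1}y$, so does $H^{n+1}y$. Consequently, if $\homm^*(a,H^jy)$ vanishes for $n$ consecutive values of $j$, then it vanishes for all larger $j$.

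There are no maps from the image of $\Theta'$ to $\Pi Fa$, so
$$\homm^*(a,H^{-i}y)\simeq\homm^*(FH^ia,\Pi Fa)\simeq\homm^*(\Pi FH^ia,\Pi Fa).$$
By Step 1 this vanishes for $i\gg0$, and hence for all $i$. Taking $i=0$ gives $\Pi Fa=0$.

Finally, $R\Pi F$ is the cone of a map $R\Theta'F\Phi\to M$, so it lies in $\E$. It kills every test object, so it is zero. By \eqref{inT} and Lemma \ref{l-cancel}(1) we conclude that $\Pi F=0$.
\end{proof}

\subsection{$P$ is an equivalence}\label{s-suff}

\begin{proof}[Proof of $(3)\Rightarrow(1)$ in Theorem \ref{t-main}]
By Proposition \ref{p-ff} we have $R\Theta'\simeq GL\Theta'\oplus W$. The weak adjoints condition gives $MR\simeq MGL$. Hence
$$MR\Theta'F\simeq MR\Theta'F\oplus MWF$$
in $\E$. Evaluate at a test object $a$ and compare the dimensions of the endomorphism algebras. This gives $MWFa=0$. So $MWF=0$, and $FWF=0$ by Lemma \ref{l-cancel}(1). By Proposition \ref{p-ff}, the maps $\alpha\Theta'F$ and $u_\Theta F$ are invertible.

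Proposition \ref{p-kernel} now gives $F\simeq\Theta'\Theta F\simeq\Theta'F\Phi$. As $\alpha\Theta'F$ is invertible, so is $\alpha F$. By Lemma \ref{l-cancel}(3) the adjoints condition holds, and by Theorem \ref{t-general}(1) the functor $\Theta'$ is fully faithful. It remains to show that $\krn\Theta=0$. If $\Theta b=0$, then for all $x\in D(\A)$
$$\homm(x,Rb)\simeq\homm(\Theta'\Theta Fx,b)\simeq\homm(\Theta Fx,\Theta b)=0.$$
So $b\in\T\cap\krn R=0$.
\end{proof}

\subsection{The converse}\label{s-nec}

\begin{proof}[Proof of $(1)\Rightarrow(2)$ in Theorem \ref{t-main}]
Since $\Theta'$ is an equivalence, $\alpha$ is a split epimorphism by Proposition \ref{p-ff}. Let $W_0$ be its kernel and put $X=W_0F$, so that $M\simeq GM'\oplus X$. By Lemma \ref{l-cancel}(2) it suffices to prove that $X=0$.

Taking right adjoints in $\Theta F\simeq F\Phi$ gives $R\Theta^{-1}\simeq\Phi^{-1}R$. Hence $M\simeq\Phi^{-1}M\Phi$. The contravariant additive functor $U\mapsto GU'$ on $\E$ commutes with conjugation by $\Phi$, because $G$ and $\Phi$ are powers of $H$. Let $M_j$ and $X_j$ be the images of $M$ and $X$ under its $j$-th iterate. Then
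$$M_j\simeq M_{j+1}\oplus X_j,\qquad M_j\Phi\simeq\Phi M_j.$$

Fix a test object $a$. The integer $\dim\eend(M_jH^ia)$ is non-increasing in $j$ and periodic in $i$. So for some $j$ it equals $\dim\eend(M_{j+1}H^ia)$ for all $i$ at once. Then $X_j$ kills every $H^ia$, and so it kills $\E_a$.

If $U\in\E$ and $GU'$ kills $\E_a$, then $U$ kills $\E_a$. Indeed, for $c\in\E_a$ we have $Uc\in\E_a$, so $\eend(Uc)\simeq\homm(U'Uc,c)=0$. By descending induction on $j$ we get $Xa=0$. As $a$ was arbitrary, $X=0$.
\end{proof}

\section{The strong monad condition}\label{s-strong}

\subsection{The split case}

Here $\A$ is arbitrary and the $\PP^n$-datum is split. Write $M=\id\oplus H\oplus\dots\oplus H^n$, with the $Q_i$ the partial sums, and let $h\colon H\to M$ be the inclusion. Let $A_l=m\circ hM$ and $A_r=m\circ Mh$ be left and right multiplication by $h$. Define its powers $h^i\colon H^i\to M$ by $h^0=\eta$ and $h^{i+1}=A_r\circ h^iH$. By \eqref{psi},
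\begin{equation}\label{psisplit}
\psi=(FR\varepsilon-\varepsilon FR)\circ FhR,\qquad R\psi F=MA_l-A_rM.
\end{equation}

Let $\V\subset\E$ be the full subcategory of finite direct sums of powers of $H$. Let $\Lambda$ be the graded ring with $\Lambda_i=\homm(\id,H^i)$ and product $fg=fH^j\circ g$ for $f\in\Lambda_i$, $g\in\Lambda_j$. Every map $H^p\to H^{p+i}$ is $fH^p$ for a unique $f\in\Lambda_i$. So $\V$ is the category of finitely generated graded free right $\Lambda$-modules.

As in the Eckmann--Hilton argument, the interchange law gives
$$fg=H^ig\circ f=(H^igH^{-i})f.$$
Thus $f\Lambda=\Lambda f$ for homogeneous $f$, and every graded right ideal is two-sided. If $\mm$ is a maximal one, then $\Lambda/\mm$ is a graded division ring. Hence the quotient $\V/\mm$ of $\V$ by the maps with entries in $\mm$ is a semisimple abelian category, in which each $H^p$ is simple. The functors $X\mapsto XU$ with $U\in\V$ preserve the maps with entries in $\mm$. So $\V$ acts on $\V/\mm$ from the right, by exact functors.

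\begin{lemma}\label{l-nak}
A morphism of $\V$ which is invertible in every $\V/\mm$ is invertible.
\end{lemma}
\begin{proof}
A non-zero finitely generated graded module has a shift of some $\Lambda/\mm$ as a quotient, so it is non-zero modulo $\mm$. Hence the cokernel of our morphism is zero. Its kernel is then a finitely generated direct summand, and is zero for the same reason.
\end{proof}

The next proof is a categorical form of the link between coprimality and controllability in linear systems theory \cite{Ros}.

\begin{theorem}\label{t-split}
If a split $\PP^n$-datum satisfies the monad condition, then $(h^0,\dots,h^n)\colon\id\oplus\dots\oplus H^n\to M$ is an isomorphism.
\end{theorem}
\begin{proof}
Work in $\V/\mm$. Both sides have length $n+1$, so by Lemma \ref{l-nak} it suffices to prove surjectivity there. Let $U_i\subset M$ be the image of $(h^0,\dots,h^i)$. Then $U_{i+1}=U_0+A_r(U_iH)$, so the $U_i$ increase strictly until they stabilise. As $U_0\neq0$, it follows that $A_r(U_nH)\subset U_n$.

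Let $p\colon M\to Y=M/U_n$ be the quotient map and $t\colon YH\to Y$ the map induced by $A_r$. Put $\psi_Y=YA_l-tM\colon YHM\to YM$. By \eqref{psisplit},
$$\psi_Y\circ pHM=pM\circ R\psi F.$$
By Lemma \ref{l-monad} the map $vF=\kappa M\circ R\psi F$ has a section. So the images of $R\psi F$ and $\eta M$ span $MM$. Since $p\circ\eta=0$, the map $\psi_Y$ is surjective. Its source and target have the same length, so it is injective.

The map $e=R\delta F\circ(R\phi)^{-1}\colon MHG\to MHM$ is a section of $MH\mu$, and $R\psi F\circ e=0$. By the injectivity of $\psi_Y$ we get $pHM\circ e=0$. Therefore $pHG=YH\mu\circ pHM\circ e=0$, and $Y=0$.
\end{proof}

\begin{theorem}\label{t-splitmain}
For a split $\PP^n$-datum satisfying the monad condition, the three conditions of Theorem \ref{t-main} are equivalent.
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$. By Proposition \ref{p-ff}, $\alpha$ is a split epimorphism. Then $\alpha F\colon M\to GM'$ is a split epimorphism between sums of $n+1$ powers of $H$. It is invertible by Lemma \ref{l-nak}, so $\alpha$ is invertible by Lemma \ref{l-cancel}(2).

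$(3)\Rightarrow(1)$. Replace the decomposition of $M$ by that of Theorem \ref{t-split}. This changes neither $P$ nor the weak adjoints condition. For $j<n$, both $A_l$ and $A_r$ now restrict to the identity map $H^{j+1}\to H^{j+1}$ followed by the inclusion into $M$. By \eqref{psisplit}, the maps in the monad and right monad conditions are triangular with $\pm1$ on the diagonal. So both conditions hold.

We have $Ru_FF=mM'\circ Mu_M$. Hence the component $H^i\to GH^{-j}$ of $\alpha F$ is $(\mu\circ h^{i+j})H^{-j}$. It is zero for $i+j<n$ and the identity for $i+j=n$, so $\alpha F$ is invertible, as in \cite[\S5.2]{AL}. Lemma \ref{l-cancel}(3) gives the adjoints condition, and $P$ is an autoequivalence by Theorem \ref{t-general}(1).
\end{proof}

\subsection{The non-split case}\label{s-nonsplit}

The \emph{strong monad condition} \cite[\S5.4]{AL} asks, for each $0\leq j<n$, for a map $m_j\colon Q_1Q_j\to Q_{j+1}$ and an automorphism $\rho_j$ of $H^{j+1}$ such that
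$$\iota\circ m_j=m\circ\iota\iota\colon Q_1Q_j\to M,\qquad\mu_{j+1}\circ m_j=\rho_j\circ\mu_1\mu_j.$$
Here $\mu_0$ is the identity. The maps $m_j$ need not be unique or compatible with one another, which is why we use the Tower Lemma.

\begin{theorem}\label{t-strong}
Suppose that $H$ is locally finite and that the strong monad condition holds. Then the monad condition holds, and $P$ is an autoequivalence if and only if the weak adjoints condition holds.
\end{theorem}
\begin{proof}
Put $Q_{-1}=0$. For $0\leq j\leq n$ put $U_j=F\oplus FHQ_{j-1}$, $V_j=FQ_j$, $C_j=FH^j$ and $q_j=F\mu_j$. Let $p_0$ and $w_0$ be the identity of $F$. For $j\geq1$ put
$$p_j=(0,\;F\rho_{j-1}\circ FH\mu_{j-1}),\qquad w_j=(F\iota,\;Fm_{j-1}\circ sQ_{j-1}).$$
Then $q_jw_j=p_j$, since $s$ is a section of $F\mu_1$. By \eqref{psi}, the composition of $w_j$ with $V_j\to V_n=FM$ is $(F\eta,\;\psi F\circ FH\iota)$. It is thus the restriction of $w_n$.

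For each test object $a$, the Tower Lemma applied in $\T_a$ shows that $w_na$ is invertible. So $R\cone(w_n)$, which lies in $\E$, is zero. By Lemma \ref{l-cancel}(1) the map $w_n$ is invertible. As $F\kappa$ is the cokernel of the split monomorphism $F\eta$, this is the monad condition. Now apply Theorem \ref{t-main}.
\end{proof}

\section{Examples}\label{s-examples}

The highest degree term condition of \cite{AL} asks for an isomorphism $c\colon FH^nL\to FHH^nH'L$ such that
$$c\circ F\mu_nL\circ\psi FL\circ FH\iota L=FH\mu_nH'L\circ FHR\psi'\circ FH\iota L$$
on $FHQ_{n-1}L$. For a split datum, \eqref{psidual}, \eqref{psisplit} and $\mu_n\circ\iota=0$ turn this into
\begin{equation}\label{hdt}
c\circ F(\mu_n\circ A_l\circ H\iota)L=FH(\mu_n\circ A_r\circ\iota H)H'L.
\end{equation}
In the examples we use left modules, so that composition of functors is the tensor product in the same order.

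\begin{exmpl}[The highest degree term condition can fail]\label{e-hdt}
Let $\A=k\times k$, let $\sigma$ exchange the factors, and let $e=(1,0)$. Let $\B=\A[t;\sigma]/(t^5)$ and $F=\B\otimes_\A-$. Then $M=\B$. Put $H=\A t$, so that $H^2\simeq\id$, and consider the split $\PP^4$-datum
$$M=\A\oplus\A t\oplus\A(t^2-et^4)\oplus\A t^3\oplus\A t^4.$$
Here $\mu_4(t^4)=1$ and $\mu_4(t^2)=e$.

Left multiplication by $t$ is an isomorphism $HQ_3\to J$. The map in the monad condition is $F$ applied to this isomorphism, minus a map which raises the $t$-adic filtration of the factor $F=\B$. So it is invertible. The coefficient of $t^4$ makes $\B$ a Frobenius extension of $\A$, so $R\simeq L\simeq H^4L$. By Theorem \ref{A}, the adjoints condition holds and $P$ is an autoequivalence.

However, \eqref{hdt} restricted to the summand $\A t^3$ of $Q_3$ forces $c=1$. Restricted to $\A t$, it then reads $FeL=F\sigma(e)L$. This is false, since these are complementary idempotents of $FL\neq0$.
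\end{exmpl}

\begin{exmpl}[The filtration is needed]
Theorem \ref{t-main} does not extend to the data of \S\ref{s-twists}. Let $\A$ and $\B$ be the discrete $k$-linear categories with objects $e_i$, for $i\in\mathbb Z$ and for $i\geq0$ respectively. Let $F$ be restriction, so that $L=R$ is extension by zero. Put $He_i=e_{i-1}$, $Q_1=\id\oplus H$, $\gamma=(\eta,0)$, $G=\id$ and $\mu=\varepsilon_L$. Then $\alpha$ is invertible. The functors $N$ and $J$ take values supported on $i<0$, so $FHN=FJ=0$ and the monad condition holds. But $P=FHR[2]$ kills $e_0$.
\end{exmpl}

\begin{exmpl}[The non-split conjecture]\label{e-conj}
The conjecture in \cite[Appendix A]{AL} predicts that any $\PP^n$-functor structure can be replaced by one with the same $Q_1\to RF$ in which $Q_n$ is the $n$-truncated twisted tensor algebra. When $Q_1$ is split, this algebra is $\id\oplus\dots\oplus H^n$.

Let $\A=k[u^{\pm1}]$ and $\B=\A[t]/(t^3)$, with $\deg u=2$, $\deg t=1$ and zero differential. Then $F=\B\otimes_\A-$ is a split $\PP^2$-functor in the sense of \cite{Add}, with $H=[-1]$. So it satisfies all the conditions of \cite{AL}, by \cite[\S5.2]{AL}. Multiplication by $u$ gives $H^2\simeq\id$.

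Put $Q_1=Q_3=\id\oplus H$ and $Q_2=Q_4=M$. Let $Q_2\to Q_3$ be the projection and let the other maps be the inclusions. The cone of the projection is $H^2[1]\simeq H^3$, and the cone of $Q_3\to Q_4$ is $H^2\simeq H^4$. So this is a $\PP^4$-datum. The conditions of \cite{AL} involve only $H$, the map $Q_1\to M$ and the last triangle, and these have not changed. Thus $F$ is a $\PP^4$-functor with $\krn F=0$. Yet $M$ is free of rank $3$ over $\A$, while $\id\oplus\dots\oplus H^4$ has rank $5$.
\end{exmpl}

\end{document}
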